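\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\sq}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\slope}{|\partial\lambda|}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\begin{center}
{\Large Convergence of volume preserving shape flows\\ for the first Dirichlet eigenvalue}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove a gradient inequality of Polyak--\L ojasiewicz type for the first Dirichlet eigenvalue in the metric space of measurable sets of given volume. It implies the sharp quantitative Faber--Krahn inequality, and it shows that the implicit Euler scheme converges exponentially to a ball, in every dimension and from every initial set with finite eigenvalue.
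\end{abstract}

\section{Introduction}

The purpose of a shape flow is to solve an optimization problem by gradual improvement: an arbitrary set is moved in the direction in which the cost decreases fastest, in the hope of reaching an optimal shape. The model problem of spectral optimization is
\begin{equation}\label{fk}
\min\{\lambda(M)\ :\ M\in\X\},
\end{equation}
where $\X$ is the class of measurable subsets of $\R^d$, $d\ge2$, of measure one, and $\lambda$ is the first Dirichlet eigenvalue. By the Faber--Krahn inequality the solutions are balls. We denote the minimum by $\lambda_*$.

Bucur, Buttazzo and Stefanelli \cite[Section 4.1]{bbs} proposed to treat problems of this kind by the scheme
\begin{equation}\label{euler}
M_{n+1}\in\operatorname*{argmin}_{M\in\X}\Big\{\lambda(M)+\frac1{2\tau}|M\sd M_n|^2\Big\}.
\end{equation}
Their theory for the distance $|M\sd M'|$ relies on the sets being increasing, which the volume constraint rules out. For \eqref{euler} they constructed the steps in a bounded container, and left the existence of a limit flow open. Here we show that the scheme does solve \eqref{fk}. There are three main results.

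\medskip{\it A gradient inequality.} Let $\slope$ be the metric slope of $\lambda$ in $\X$. For every $L<2^{2/d}\lambda_*$, the threshold being the eigenvalue of two equal balls, we prove (Theorem \ref{tpl})
\begin{equation}\label{pl}
\lambda(M)-\lambda_*\le C\,\slope(M)^2\qquad\text{whenever }\lambda(M)\le L.
\end{equation}
No regularity, boundedness or connectedness is assumed. At higher levels, sets of small slope are close to finite unions of equal balls (Theorem \ref{tps}).

\medskip{\it Convergence of the flow.} For every time step and every initial set with finite eigenvalue, every solution of \eqref{euler} converges exponentially to a single ball (Theorem \ref{tflow}). Below the threshold the rate does not depend on the time step, so it is inherited by the limit flows (Theorem \ref{tlimit}).

\medskip{\it A sharp estimate for the eigenfunction.} Both results rest on the inequality
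\begin{equation}\label{sharp}
\max_{\partial\Om}|\nabla u|^2\ge\frac{2\lambda(\Om)}{d\,|\Om|}
\end{equation}
for the normalized first eigenfunction (Theorem \ref{tgrad}). On star-shaped domains it follows from Rellich's identity. We prove it on arbitrary domains, with an exact remainder. It says that every set can be enlarged at least as efficiently as by a dilation.

\medskip
Inequality \eqref{pl} implies the sharp quantitative Faber--Krahn inequality of Brasco, De Philippis and Velichkov \cite{bdv}, in the way the logarithmic Sobolev inequality implies Talagrand's inequality in \cite{ov}; see Corollary \ref{cbdv}. That theorem, like its strengthening in \cite{akn}, bounds the distance from a ball by the deficit, whereas a flow needs the deficit to be bounded by the slope. Our proof uses no smoothness of free boundaries.

The proof of \eqref{sharp} follows Weinberger's method \cite{we} for the torsion function. Comparing $|\nabla u|$ with a model solution at the same height is an idea found in \cite{kr} and, for overdetermined problems, in \cite{abm,em}. The one-sided variations in Lemmas \ref{lout} and \ref{lin} adapt arguments from \cite{ac,bhp,bu}. The closest convergence results we know concern the volume preserving mean curvature flow \cite{jn,mps} and a droplet model driven by the torsion function \cite{fe}. Other spectral flows, of potentials and of convex bodies, are studied in \cite{ms,cf}.

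Our results are limited to the first eigenvalue, and two points remain open in the limit $\tau\to0$. We obtain the limit flow as a curve of densities, and prove that it consists of sets only outside a set of times of finite measure. For initial sets at or above the threshold, we do not exclude that it approaches several equal balls.

\section{Preliminary tools}

Sets are identified when they agree almost everywhere. The constants $C,c>0$ depend only on $d$ and on an upper bound $L$ for the eigenvalue, unless otherwise stated. We write $\|\cdot\|$ for the $L^2$ norm and $\operatorname{Per}$ for the perimeter.

\subsection{The eigenvalue of a measurable set}

For $0<|M|<\infty$ let $\tilde H^1_0(M)$ be the space of $v\in H^1(\R^d)$ vanishing a.e. outside $M$, and let
$$\lambda(M)=\inf\big\{\|\nabla v\|^2\ :\ v\in\tilde H^1_0(M),\ \|v\|=1\big\}.$$
The following facts are standard (see \cite{ve}). If $\lambda=\lambda(M)$ is finite, the infimum is attained by some $u\ge0$, which we call the eigenfunction. It satisfies $u\le C\lambda^{d/4}$, and
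$$\mm=\Delta u+\lambda u$$
is a nonnegative Radon measure on $\R^d$. We put $\Om=\{u>0\}$ and
$$q(v,w)=\int(\nabla v\cdot\nabla w-\lambda vw)\,dx,\qquad q(v)=q(v,v).$$
Then $q(u,v)=0$ for $v\in\tilde H^1_0(M)$, and
\begin{equation}\label{trial}
\lambda(M')\le\lambda+q(v)/\|v\|^2\qquad\text{for }0\ne v\in\tilde H^1_0(M').
\end{equation}

We use two one-sided conditions, with $o(1)\to0$ as $|A|\to0$:
\begin{align*}
O(a):&\qquad\lambda(M\cup A)\ge\lambda(M)-(a+o(1))|A|\quad\text{for }A\sq\R^d\sm M,\\
I(b):&\qquad\lambda(M\sm A)\ge\lambda(M)+(b-o(1))|A|\quad\text{for }A\sq M.
\end{align*}
We say that $I(b)$ holds in an open set $W$ if it holds for $A\sq M\cap W$.

\subsection{The radial solution}

Let $\phi''+\frac{d-1}r\phi'+\phi=0$ with $\phi(0)=1$ and $\phi'(0)=0$. Let $j$ be the first zero of $\phi$, and set $p=-\phi'(j)>0$ and $U(x)=\phi(|x|)$. Thus $|B_j|=\lambda_*^{d/2}$.

We have $\phi'<0$ on $(0,j]$ and $\phi''(0)=-1/d$. Hence smooth even functions of $r\in[-j,j]$ are smooth functions of $t=\phi(r)\in[0,1]$. We define in this way
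$$G=\phi'^2,\quad g=\phi'',\quad h=\frac{\phi'}r,\quad
\theta=\frac r{2\phi'}\big(p^2-\phi'^2-\phi^2\big)-\frac{d-2}2\phi.$$
Primes on these four functions denote derivatives in $t$.

\begin{lemm}\label{lrad}
The ratio $-\phi'/\phi$ increases strictly from $0$ to $+\infty$ on $[0,j)$. On $[0,1]$ we have $|g-h|\le CG$ and
\begin{gather}
G'=2g,\qquad g+(d-1)h=-t,\qquad(1+g')G=g^2+(d-1)h^2+tg,\label{model}\\
\theta(0)=0,\qquad\theta'G-t\theta=\tfrac d2p^2-t^2,\qquad\theta'>0.\label{theta}
\end{gather}
\end{lemm}

\begin{proof}
The ratio $y$ solves $y'=1+y^2-(d-1)y/r$ with $y'(0)=1/d$. At a zero of $y'$ we would have $y''=(d-1)y/r^2>0$, so there is no first zero. The bound on $g-h$ holds because $g-h=O(r^2)$, while $G\sim r^2/d^2$. The equation for $\phi$ and its derivative give \eqref{model}.

Differentiation shows that
$$\int_0^r\phi^2\rho^{d-1}d\rho=\frac{r^d}2(\phi'^2+\phi^2)+\frac{d-2}2r^{d-1}\phi\phi'.$$
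Hence $r^{d-1}\theta\phi'=\int_0^r(\frac d2p^2-\phi^2)\rho^{d-1}d\rho$, which is the equation in \eqref{theta}.

Put $H=\theta'G/t=\theta+dp^2/(2t)-t$. Then $H>0$ near $0$, $H(1)=0$, and
$$H'=\theta'-\frac{dp^2}{2t^2}-1.$$
At a point of $(0,1)$ where $H\le0$ we have $\theta'\le0$, so $H'\le-1$. After such a point $H$ could not return to zero. Therefore $\theta'>0$ on $[0,1)$. Finally $H'(1)=\theta'(1)G'(1)=-\frac2d\theta'(1)$, so $(1+\frac2d)\theta'(1)=1+\frac d2p^2>0$.
\end{proof}

\subsection{Minimizing movements}

As in \cite{ags}, the slope at a set $M\in\X$ with finite eigenvalue is
$$\slope(M)=\limsup_{M'\in\X,\ |M'\sd M|\to0}\frac{(\lambda(M)-\lambda(M'))^+}{|M'\sd M|}.$$
A solution $(M_n)$ of \eqref{euler} is called a \emph{discrete flow}.

\begin{prop}[Existence of discrete flows]\label{pstep}
If $\lambda(M_n)<\infty$, problem \eqref{euler} has a solution. With $s_n=|M_{n+1}\sd M_n|/\tau$, every solution satisfies
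\begin{equation}\label{step}
\lambda(M_{n+1})+\frac\tau2s_n^2\le\lambda(M_n),\qquad\slope(M_{n+1})\le s_n.
\end{equation}
\end{prop}

\begin{proof}
The two inequalities follow from minimality and the triangle inequality.

For $M\in\X$ we have $|M\sd M_n|=2|M\sm M_n|$, and a set of measure at most one can be completed to an element of $\X$ by adding a part of $M_n$. Writing $S(v)=\{v\ne0\}$, it is thus enough to minimize
$$\|\nabla v\|^2/\|v\|^2+\tfrac2\tau|S(v)\sm M_n|^2\qquad\text{under }|S(v)|\le1.$$
Take a minimizing sequence with $\|v_i\|=1$, $\|\nabla v_i\|^2\to\ell$, $|S(v_i)\sm M_n|\to m$, and $v_i\to v$ weakly in $H^1$ and a.e. If $v\ne0$ has Rayleigh quotient at most $\ell$, it is optimal by Fatou's lemma.

Otherwise the norms of $r_i=v_i-v$ have a positive limit, and their Rayleigh quotients have limit at most $\ell$. For $t>0$ the set $\{|r_i|>t\}$ meets $M_n\cup S(v)$ in measure $o(1)$, and the rest of it lies in $S(v_i)\sm M_n$. Apply the Faber--Krahn inequality to $(|r_i|-t)^+$, and let $i\to\infty$ and then $t\to0$. We get $m>0$ and $\lambda_*m^{-2/d}\le\ell$. So the eigenfunction of a ball of measure $m$ is optimal.
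\end{proof}

\section{A sharp gradient estimate and outward variations}

\begin{theo}[Sharp gradient estimate]\label{tgrad}
Let $u\in H^1(\R^d)$ be nonnegative, Lipschitz and not identically zero. Assume that $\Om=\{u>0\}$ has finite measure, that $-\Delta u=\lambda u$ in $\Om$, and that $\limsup|\nabla u(x)|^2\le a$ as $u(x)\to0^+$, where $a>0$. Then
\begin{equation}\label{main}
a|\Om|\ge\frac{2\lambda}d\int u^2\,dx.
\end{equation}
If equality holds, $\Om$ is a finite union of disjoint balls, each with eigenvalue $\lambda$.

More precisely, rescale $x$ and $u$ so that $\lambda=1$ and $a=p^2$. Then $u\le1$, $|\nabla u|^2\le G(u)$ in $\Om$, and
\begin{equation}\label{remainder}
\frac d2p^2|\Om|-\int u^2\,dx=\int_\Om\theta'(u)\big(G(u)-|\nabla u|^2\big)\,dx.
\end{equation}
\end{theo}

\begin{proof}
We use the stated normalization. By Lemma \ref{lrad} there is a continuous $1$-homogeneous function $N$ on the closed first quadrant with $N(\phi(r),-\phi'(r))=1$ for $0\le r\le j$. The inequality $N(t,y)\le1$ means that $t\le1$ and $y^2\le G(t)$.

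The function $N(u,|\nabla u|)$ has upper limit at most one as $u\to0^+$, and the sets $\{u\ge t\}$, $t>0$, are compact. Suppose that its supremum $A$ exceeds one. Then it is attained. Put $w=u/A$ and
$$P=|\nabla w|^2-G(w).$$
Thus $P\le0$ in $\Om$, with equality at some point. By \eqref{model}, with $g,h,G$ evaluated at $w$,
\begin{align*}
\tfrac12\nabla P&=D^2w\,\nabla w-g\nabla w,\\
\tfrac12\Delta P&=|D^2w|^2-g^2-(d-1)h^2-(1+g')P.
\end{align*}
We distinguish two cases. Where $|P|\ge G/2$,
$$|D^2w|^2\ge\frac{w^2}d=g^2+(d-1)h^2-\frac{d-1}d(g-h)^2\ge g^2+(d-1)h^2-C|P|.$$
Where $|P|<G/2$, we have $|\nabla w|^2>G/2>0$. The second derivative of $w$ in the direction of $\nabla w$ is then $g+\xi$, with $|\xi|\le|\nabla P|/(2|\nabla w|)$. The trace of $D^2w$ on the orthogonal hyperplane is $(d-1)h-\xi$. Hence
$$|D^2w|^2\ge g^2+(d-1)h^2+2\xi(g-h)\ge g^2+(d-1)h^2-C|\nabla P|.$$
In both cases $\Delta P\ge-C(|P|+|\nabla P|)$. By the strong maximum principle, $P\equiv0$ on a component of $\Om$. So $N(u,|\nabla u|)\equiv A$ on it, which is impossible near its boundary. This proves the pointwise bounds.

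Testing the equation with $\theta(u)$ gives $\int u\theta(u)=\int\theta'(u)|\nabla u|^2$. With \eqref{theta} this yields \eqref{remainder}, and hence \eqref{main}.

Define $\varrho=\phi^{-1}(u):\R^d\to[0,j]$. The pointwise bound says that
\begin{equation}\label{lip}
\varrho\text{ is $1$-Lipschitz on }\R^d.
\end{equation}
In case of equality, $|\nabla u|^2=G(u)$ in $\Om$. At a maximum point $x_0$ of $u$ on a component we then have $u(x_0)=1$, so $B_j(x_0)\sq\Om$ by \eqref{lip}. Green's formula for $u$ and $U(\cdot-x_0)$ on this ball gives $u=0$ on its boundary. The component is therefore the ball.
\end{proof}

The next lemma provides the hypothesis of the theorem for sets that have no a priori regularity.

\begin{lemm}\label{lout}
If $M$ satisfies $O(a)$, its eigenfunction is Lipschitz on $\R^d$, it solves $-\Delta u=\lambda u$ in the open set $\Om$, and $\limsup_{u\to0^+}|\nabla u|^2\le a$.
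\end{lemm}

\begin{proof}
In this proof the constants may depend on $M$. By \eqref{trial}, if $z\ge0$ is bounded and supported in a ball of radius $r\to0$, then
\begin{equation}\label{outer}
q(u+z)\ge-(a+o(1))\,|\{z>0\}\sm M|.
\end{equation}
Taking for $z$ a smooth cutoff of height $r$ gives $\mm(B_{r/2}(x))\le Cr^{d-1}$ for all $x$ and small $r$. Hence $u$ is continuous, $\Om$ is open, and $\mm=0$ on $\Om$. The mean of $u$ over a sphere of radius $r$ centered on $\partial\Om$ is at most $Cr$. Since $u$ is a bounded subsolution, interior estimates show that it is Lipschitz.

Let $\ell$ be the upper limit of $|\nabla u|$ as $u\to0^+$, and suppose that $\ell^2>a$. Choose $x_i\in\Om$ with $u(x_i)\to0$ and $|\nabla u(x_i)|\to\ell$. By the gradient estimate for positive solutions, the distance $r_i$ from $x_i$ to a nearest point $y_i\in\partial\Om$ tends to zero. Rotating the coordinates for each $i$, we may write $x_i=y_i+r_ie_d$.

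A subsequence of $u(y_i+r_i\,\cdot)/r_i$ converges locally uniformly to some $u_0\ge0$ with $u_0(0)=0$. This function is harmonic in $B_1(e_d)$ and where it is positive, and $|\nabla u_0|\le\ell=|\nabla u_0(e_d)|$. By the strong maximum principle it is affine on the component of $\{u_0>0\}$ containing $B_1(e_d)$. Thus $u_0\ge\ell x_d^+$.

Fix $\sqrt a<\ell'<\ell$ and put $\psi(x)=\ell'(x_d+d\,x_d^2-|x'|^2)+t$. We have $\Delta\psi=2\ell'>0$. If $\rho$ and then $t>0$ are small, $\psi<u_0$ on $\partial B_\rho$ and $|\nabla\psi|^2\ge a'>a$ in $B_\rho$. Let
$$\psi_i=r_i\psi\big((\cdot-y_i)/r_i\big),\qquad z=(\psi_i-u)^+1_{B_{\rho r_i}(y_i)}.$$
For large $i$ the function $z$ is Lipschitz, it is positive at $y_i$, and $q(\psi_i,z)\le0$. Therefore
$$q(u+z)=2q(\psi_i,z)-q(z)\le-(1-o(1))\|\nabla z\|^2.$$
But $\|\nabla z\|^2$ is positive and at least $a'|\{z>0\}\sm M|$. This contradicts \eqref{outer}.
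\end{proof}

\begin{coro}[Enlargement]\label{cenl}
Let $\lambda(M)<\infty$, $V>|M|$ and $0<\vartheta<2/d$. There is a set $M'\supseteq M$ with
$$|M'|=V,\qquad\lambda(M')|M'|^\vartheta\le\lambda(M)|M|^\vartheta.$$
\end{coro}

\begin{proof}
We use the ordering argument of \cite{bb}. Call $E'$ a successor of $E$ if $E'\supseteq E$, $|E'|\le V$ and $\lambda(E')|E'|^\vartheta\le\lambda(E)|E|^\vartheta$. Starting from $E_0=M$, choose a successor $E_{i+1}$ of $E_i$ whose measure is within $2^{-i}$ of the supremum.

By monotonicity of $\lambda$, the union $M'$ is a successor of every $E_i$. Hence it has no successor of larger measure. If $|M'|<V$, it satisfies $O(a)$ with $a=\vartheta\lambda(M')/|M'|$. This contradicts Lemma \ref{lout} and \eqref{main}.
\end{proof}

\begin{rema}
For the increasing scheme without volume constraint studied in \cite{bbs}, the set $M_{n+1}$ minimizes $\lambda$ among the supersets of $M_n$ with its own measure. Letting $\vartheta\to2/d$ in the corollary shows that $\lambda(M_n)|M_n|^{2/d}$ is nonincreasing along that scheme.
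\end{rema}

\section{The slope of the first eigenvalue}

\subsection{Inward variations}

\begin{lemm}\label{lin}
Assume that $M$ satisfies $I(b)$ in $W$, with $b>0$, and that $u$ is Lipschitz. Then $M\cap W=\Om\cap W$ a.e., and the following hold.
\begin{enumerate}
\item[\rm a)] $\mm\ge\sqrt b\,|D1_\Om|$ in $W$.
\item[\rm b)] $|\Om\cap B_r(x)|\ge cr^d$ if $x\in\overline\Om$, $B_r(x)\sq W$ and $r\le c$. Here $c$ depends also on a lower bound for $b$ and on the Lipschitz constant.
\item[\rm c)] Let $y\in W\cap\partial\Om$. If $\psi$ is smooth, $\psi(y)=0$, $\nabla\psi(y)\ne0$ and $u\le\psi^+$ near $y$, then $|\nabla\psi(y)|^2\ge b$.
\end{enumerate}
\end{lemm}

\begin{proof}
Removing a part of $M\sm\Om$ does not change $\lambda$, which gives the first claim. Let $0\le z\le u$, with $z=u$ on $A\sq\Om\cap W$. Then $q(u-z)=q(z)$, so as $\|z\|+|A|\to0$,
\begin{equation}\label{inner}
q(z)\ge(b-o(1))|A|.
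\end{equation}

a). Take $0\le\varphi\in C_c^\infty(W)$, $z=\min\{u,t\varphi\}$ and $A=\{0<u\le t\varphi\}$, with $t\to0$. From $q(u,z)=0$ we get
$$\int_A|\nabla u|^2\,dx=t\int\varphi\,d\mm+o(t).$$
By \eqref{inner}, $b|A|\le t\int\varphi\,d\mm+o(t)$. The Cauchy--Schwarz inequality then gives
$$\limsup_{t\to0}\int|\nabla(z/t)|\,dx\le\int_\Om|\nabla\varphi|\,dx+b^{-1/2}\int\varphi\,d\mm.$$
Now $z/t\to\varphi1_\Om$ in $L^1$. The total variation of this limit is $\int_\Om|\nabla\varphi|\,dx+\int\varphi\,d|D1_\Om|$, and a) follows by lower semicontinuity.

b). Put $V(r)=|\Om\cap B_r(x)|>0$. The divergence theorem gives $\mm(B_r(x))\le CV'+CV$ for a.e. $r$. By a) and the isoperimetric inequality, $V^{1-1/d}\le CV'+CV$. For small $r$ the last term can be absorbed, and integration gives b).

c). Replace $\psi$ by $(1+\kappa)\psi-K\psi^2+|x-y|^2$, with $\kappa>0$ arbitrary and $K$ large. We may thus assume that, near $y$,
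$$\Delta\psi+\lambda\psi<0,\qquad\psi\ge u+|x-y|^2\text{ on }\overline\Om.$$
Put $\psi_t=\psi-t$. In a fixed small neighborhood of $y$ let $z=(u-\psi_t^+)^+$ and $A=\Om\cap\{\psi_t\le0\}$. Both live in $\overline B_{\sqrt t}(y)$, and $|A|>0$. Since $q(u,z)=0$ and $q(\psi_t,z)\ge0$,
\begin{align*}
q(z)=-q(\psi_t^+,z)&\le\int_A\nabla\psi\cdot\nabla z\,dx+\lambda\int_A\psi_t^-z\,dx\\
&\le\big(|\nabla\psi(y)|+o(1)\big)|A|^{1/2}\|\nabla z\|.
\end{align*}
By Poincar\'e's inequality, $q(z)=(1-o(1))\|\nabla z\|^2$. Hence $q(z)\le(|\nabla\psi(y)|^2+o(1))|A|$, and we conclude by \eqref{inner}.
\end{proof}

\subsection{Sets of small slope}

\begin{prop}\label{pslope}
Let $M\in\X$, $\lambda=\lambda(M)\le L$ and $s=\slope(M)<\infty$. Then $M$ satisfies $O(C+2s)$ and $I(2\lambda/d-2s)$.

If $s\le\lambda_*/(2d)$, then $M$ coincides a.e. with the open set $\Om$, which is connected. Its diameter, its perimeter and the Lipschitz constant of $u$ are at most $C$, and $M$ satisfies $O(2\lambda/d+Cs)$.
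\end{prop}

\begin{proof}
Let $A\sq M$ be small. Enlarge $M\sm A$ to a set $M'\in\X$ by Corollary \ref{cenl}. Then $|M'\sd M|\le2|A|$. Letting $\vartheta\to2/d$ we obtain
$$\lambda(M\sm A)(1-|A|)^{2/d}\ge\lambda-(2s+o(1))|A|,$$
which is the inward condition.

Now let $E=M\cup A$ have measure $1+m$, with $m$ small. Let $v$ be its eigenfunction, and let $t\ge0$ be the least level with $|\{v>t\}|\le1$. Then $|\{0<v<t\}|\le m$, and the superlevel sets at heights below $t$ have measure greater than one. Testing the equation with $\min\{v,t\}$ gives $\int_{\{v<t\}}|\nabla v|^2\le Ct$. The coarea formula and the isoperimetric inequality then give
$$ct\le\int_{\{0<v<t\}}|\nabla v|\,dx\le(Ctm)^{1/2},$$
so $t\le Cm$. Choose $M'\in\X$ with $\{v>t\}\sq M'\sq E$. The trial function $(v-t)^+$ shows that $\lambda(M')\le\lambda(E)+Cm$. As $|M'\sd M|\le2m$, this proves $O(C+2s)$.

Assume that $s\le\lambda_*/(2d)$. Lemma \ref{lout} and Theorem \ref{tgrad} give $|\nabla u|\le C$, and Lemma \ref{lin} applies with $b\ge\lambda_*/d$. Every component of $\Om$ has eigenvalue $\lambda$, so $I(b)$ forces $\Om$ to be connected. The density estimate b) now bounds the diameter, and a) gives $\sqrt b\operatorname{Per}(\Om)\le\lambda\int u\le C$.

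Finally, put the origin in $\Om$ and let $\alpha=(1+m)^{-1/d}$. For $E$ as above, $\alpha E\in\X$. The bounds on diameter and perimeter give
$$|\alpha E\sd M|\le m+|\alpha M\sd M|\le Cm.$$
Hence $(1+m)^{2/d}\lambda(E)\ge\lambda-(Cs+o(1))m$, which is $O(2\lambda/d+Cs)$.
\end{proof}

\begin{theo}[Almost critical sets]\label{tps}
Let $M_i\in\X$ satisfy $\lambda(M_i)\le L$ and $\slope(M_i)\to0$. After translations and along a subsequence, $M_i$ converges in $L^1$ to a union $E$ of $N\ge1$ disjoint balls of measure $1/N$, and $\lambda(M_i)\to N^{2/d}\lambda_*$. The eigenfunctions converge uniformly, and $\sup_{x\in\Om_i}\operatorname{dist}(x,E)\to0$.
\end{theo}

\begin{proof}
By Proposition \ref{pslope} we may assume that the supports lie in a fixed ball, that $u_i\to u$ uniformly, and that $\lambda(M_i)\to\lambda$. Then $\|u\|=1$, the set $E=\{u>0\}$ has measure at most one, and $-\Delta u=\lambda u$ in $E$.

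The pointwise estimate of Theorem \ref{tgrad} holds for $u_i$ with $a_i\to2\lambda/d$, and it passes to the limit. So that theorem applies to $u$ with $a=2\lambda/d$, and \eqref{main} gives $|E|\ge1$. Equality therefore holds, and $E$ is a union of equal balls.

Since $\liminf1_{\Om_i}\ge1_E$ and the measures agree, the convergence holds in $L^1$. The last assertion follows from Lemma \ref{lin} b).
\end{proof}

\subsection{The gradient inequality}

\begin{theo}[Gradient inequality]\label{tpl}
For every $L<2^{2/d}\lambda_*$ there are $C,c>0$ such that each $M\in\X$ with $\lambda(M)\le L$ satisfies
$$\lambda(M)-\lambda_*\le C\,\slope(M)^2.$$
If $\slope(M)\le c$, then $M$ lies between two concentric balls whose radii differ by at most $C\slope(M)$.
\end{theo}

\begin{proof}
It suffices to prove both bounds along a subsequence of any sequence whose slopes $s$ tend to zero. We omit the index of the sequence. In Theorem \ref{tps} we have $N=1$.

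Apply Theorem \ref{tgrad} with $a=2\lambda/d+Cs$, use the normalization described there, and put the origin at a maximum point of $u$. The rescaled set $\Om$ has measure $\lambda(M)^{d/2}$. Moreover $u\to U1_{B_j}$ uniformly, and $R=\max_{\overline\Om}|x|\to j$. By \eqref{remainder} and Proposition \ref{pslope}, with $\eps=Cs$,
\begin{equation}\label{small}
\int_\Om\big|G(u)-|\nabla u|^2\big|\,dx\le C\eps,
\end{equation}
and the conclusions of Lemma \ref{lin} hold with $\sqrt b=p-\eps$. Fix a small $\rho=\rho(d)>0$, and put
$$v=u-U,\qquad\eta=\sup_\Om|v|\to0,\qquad\sigma=\max_{\overline B_{j-\rho}}|v|.$$

\emph{Step 1: $\eta\le C(\sigma+\eps)$.} On the sphere $|x|=j-\rho$ we have $\varrho(x)\le|x|+C\sigma$. By \eqref{lip} this persists outside the sphere, so $v\ge-C\sigma$ in $\Om$.

For the upper bound let $R'=\max\{R,j\}$ and $\beta=-\phi(R')\ge0$. Let $w_1,w_2$ be the radial solutions of $\Delta w+w=0$ in $\{j-\rho<|x|<R'\}$ whose inner and outer boundary values are $(0,1)$ and $(1,0)$, respectively. Since $\rho$ is small, the maximum principle holds in this shell, both functions are bounded in $C^1$, and $w_1'(R')\ge c$. Hence
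$$u\le\psi:=U+\beta w_1+\sigma w_2\quad\text{in the shell.}$$
If $\beta>0$, then $R'=R>j$, and $\psi$ touches $u$ at an outermost point of $\overline\Om$. We have $-\phi'(R)\le p$, because $\phi''(j)>0$. Lemma \ref{lin} c) gives
$$p-\eps\le-\psi'(R)\le p-c\beta+C\sigma.$$
Thus $\beta\le C(\sigma+\eps)$ in all cases, and $v\le C(\sigma+\eps)$.

\emph{Step 2: $\eta=O(\eps)$ along a subsequence.} Otherwise $\eps/\eta\to0$. The functions $v/\eta$ are bounded solutions of $\Delta w+w=0$. A subsequence converges in $C^2_{\rm loc}(B_j)$ to a function $w$ with $\nabla w(0)=0$, and $w\not\equiv0$ by Step 1. On compact subsets of $B_j$,
$$G(u)-|\nabla u|^2=2\phi''v-2\phi'\partial_rv+O(\eta^2).$$
Dividing \eqref{small} by $\eta$ we find $\phi''w=\phi'\partial_rw$. Hence $w(0)=0$, and $w/\phi'$ is constant along rays. Since $\nabla w(0)=0$, this ratio tends to zero at the origin. So $w\equiv0$, a contradiction.

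On $\partial\Om$ we have $|U|\le\eta$. Consequently, for some $\zeta=O(\eps)$,
$$B_{j-\zeta}\sq\Om\sq B_{j+\zeta},$$
which proves the second assertion.

\emph{Step 3: the volume.} The measure $\mm=\Delta u+u$ is carried by $\partial\Om$. As $u$ has compact support and $\Delta U+U=0$,
$$\int U\,d\mm=0,\qquad\int d\mm=\int u\,dx=p\operatorname{Per}(B_j)+O(\eps).$$
On $\partial\Om$ we have $U=-p(|x|-j)+O(\eps^2)$. With $r_0=j-\zeta$ it follows that
$$\int(|x|-r_0)\,d\mm=\zeta p\operatorname{Per}(B_j)+O(\eps^2).$$
On the other hand, Lemma \ref{lin} a) and the divergence theorem give
$$\int(|x|-r_0)\,d\mm\ge(p-\eps)\int_\Om\operatorname{div}\Big((|x|-r_0)^+\frac x{|x|}\Big)dx\ge(p-\eps)|\Om\sm B_{r_0}|.$$
Since $|B_j\sm B_{r_0}|=\zeta\operatorname{Per}(B_j)+O(\eps^2)$, we obtain $|\Om|\le|B_j|+O(\eps^2)$. That is, $\lambda(M)^{d/2}\le\lambda_*^{d/2}+O(s^2)$.
\end{proof}

\section{Volume preserving flows of shapes}

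\subsection{Discrete flows}

\begin{theo}[Exponential convergence to a ball]\label{tflow}
Let $M_0\in\X$ with $\lambda(M_0)\le L$, let $\tau>0$, and let $(M_n)$ be any discrete flow. Put $\delta_n=\lambda(M_n)-\lambda_*$. There are a ball $B\in\X$ and a number $\kappa=\kappa(d,L,\tau)<1$ such that
$$\delta_{n+1}\le\kappa\delta_n,\qquad|M_n\sd B|\le C(d,L,\tau)\sqrt{\delta_n}\qquad\text{for all }n.$$
If $L<2^{2/d}\lambda_*$ and $\tau\le1$, one can take $\kappa=(1+\gamma\tau)^{-1}$, with $\gamma>0$ and $C$ depending only on $d$ and $L$.
\end{theo}

\begin{proof}
Assume first that $L<2^{2/d}\lambda_*$. Theorem \ref{tpl} and \eqref{step} give, for every $\tau$,
\begin{equation}\label{contract}
(1+\gamma\tau)\delta_{n+1}\le\delta_{n+1}+\frac\tau2s_n^2\le\delta_n.
\end{equation}
Let $\tau\le1$ and $K=\lceil1/\tau\rceil$. By \eqref{step} and the Cauchy--Schwarz inequality, the $K$ steps following $M_n$ have total length at most $2\sqrt{\delta_n}$. Also $\delta_{n+K}\le\delta_n/(1+\gamma)$. Summing over such blocks, the length of the whole flow after $M_n$ is at most $C\sqrt{\delta_n}$. So the flow converges in $L^1$, and its limit is a ball by Theorem \ref{tps}.

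Now let $L$ and $\tau$ be arbitrary, and suppose that no $\kappa<1$ works. Then there are sets $E_i$ with $\lambda(E_i)\le L$, and steps $E_i'$ from them, such that
$$\lambda(E_i')-\lambda_*>(1-1/i)(\lambda(E_i)-\lambda_*).$$
By \eqref{step}, $|E_i'\sd E_i|\to0$ and $\slope(E_i')\to0$. By Theorem \ref{tps} we may assume that both sequences converge to a union of $N$ equal balls, and that their eigenvalues tend to $N^{2/d}\lambda_*$.

If $N\ge2$, enlarge one of the balls concentrically to measure $1/N+m$, and complete it to an element of $\X$ with a part of $E_i$. Using this competitor in \eqref{euler} and passing to the limit gives
$$N^{2/d}\lambda_*\le(1/N+m)^{-2/d}\lambda_*+\frac2\tau m^2.$$
This is false for small $m>0$. Hence $N=1$, and then \eqref{contract} applies for large $i$, a contradiction.

Thus $\kappa$ exists. The remaining assertions follow from $|M_{n+1}\sd M_n|\le\sqrt{2\tau\delta_n}$ and Theorem \ref{tps}.
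\end{proof}

Since $s_n\to0$ exponentially, the last assertion of Theorem \ref{tpl} shows that the boundaries of the open representatives also converge exponentially in the Hausdorff distance. Taking $n=0$ and $\tau=1$ we recover the main theorem of \cite{bdv} for the first eigenvalue.

\begin{coro}[Sharp quantitative Faber--Krahn inequality]\label{cbdv}
For every $M\in\X$ there is a ball $B\in\X$ with $|M\sd B|^2\le C(d)(\lambda(M)-\lambda_*)$.
\end{coro}

\begin{proof}
Use Theorem \ref{tflow} if $\lambda(M)\le2^{1/d}\lambda_*$, and $|M\sd B|\le2$ otherwise.
\end{proof}

\subsection{The limit of vanishing time step}

We first show that no volume escapes to infinity.

\begin{lemm}[Confinement]\label{lconf}
Let $M_0\sq B_{R_0}$ and $\lambda(M_0)\le L$. If $\tau\le\tau_0(d,L)$, then $M_n$ lies in the ball centered at the origin of radius $R_0+C(1+\sum_{i<n}|M_{i+1}\sd M_i|)$.
\end{lemm}

\begin{proof}
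Put $\rho=L^{-1/2}$; we may assume that $R_0>\rho$. Let $R_n\ge R_0$ be the least radius such that $B_{R_n}$ contains $M_0,\dots,M_n$. Suppose that $R_n<\infty$ and $R_{n+1}>R_n$. Write $M=M_{n+1}$ and $W=\{|x|>R_n\}$. The slope of $M$ is finite, so $u$ is Lipschitz.

Remove from $M$ a small set $A\sq W$, and restore the volume by Corollary \ref{cenl}. This does not increase the distance from $M_n$. By minimality, $\lambda(M)\le\lambda(M\sm A)(1-|A|)^{2/d}$. So $I(2\lambda/d)$ holds in $W$. By Lemma \ref{lin} b), $\Om$ is bounded, and $R:=R_{n+1}=\max_{\overline\Om}|x|$.

For $\alpha>0$, the function $\psi=\alpha\sin(\sqrt\lambda(R-|x|))$ is a supersolution in $\{R-\rho<|x|<R\}$. The maximum principle holds there, since a small increase of $R$ in this formula gives a supersolution that is positive on the closed shell. If $u\le\psi$ on the inner sphere, Lemma \ref{lin} c) therefore gives $\alpha^2\ge2/d$. Hence $u\ge c$ at some point of that sphere. The mean value inequality for the bounded subsolution $u$ yields
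$$|M_{n+1}\sm B_{R_{n+1}-2\rho}|\ge c.$$
So the radius cannot grow by $2\rho$ between two indices unless the flow travels a distance at least $c$. For small $\tau$ a single step is shorter than $c$, by \eqref{step}. The claim follows.
\end{proof}

\begin{theo}[Limit flows]\label{tlimit}
Let $M_0\in\X$ be bounded, with $\lambda(M_0)\le L$. Let $\tau_i\to0$, and let $M^i(t)=M^i_{[t/\tau_i]}$ be corresponding discrete flows. Along a subsequence, for every $t\ge0$,
$$1_{M^i(t)}\rightharpoonup\chi(t)\ \text{ weakly in }L^1(\R^d),\qquad\lambda(M^i(t))\to\ell(t).$$
The curve $\chi$ has unit mass and is $1/2$-H\"older continuous in $L^1$. For $t$ outside a set of finite measure, $\chi(t)$ is the characteristic function of a set of finite perimeter. Moreover $\ell(t)\to N^{2/d}\lambda_*$ as $t\to\infty$, for an integer $N\ge1$.
\begin{enumerate}
\item[\rm a)] If $N=1$, then $\chi(t)$ converges exponentially in $L^1$ to the characteristic function of a ball. This is the case whenever $\lambda(M_0)<2^{2/d}\lambda_*$.
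\item[\rm b)] If $N\ge2$, the $L^1$ distance of $\chi(t)$ from the family of unions of $N$ disjoint balls of measure $1/N$ tends to zero.
\end{enumerate}
\end{theo}

\begin{proof}
By \eqref{step}, the length of $M^i$ between two times $t$ and $t'$ is at most $\sqrt{2L(|t-t'|+\tau_i)}$. Lemma \ref{lconf} confines the sets on bounded time intervals. The theorems of Ascoli and Helly give $\chi$ and the nonincreasing function $\ell$.

The squared slopes of $M^i(t)$ have integral at most $2L$ over $[\tau_i,\infty)$. By Fatou's lemma, the lower limit of the slopes is less than $\lambda_*/(2d)$ outside a set of times of finite measure. At such times Proposition \ref{pslope} bounds the perimeters along a further subsequence, so $\chi(t)$ is a characteristic function.

Suppose that $\ell(t_0)<2^{2/d}\lambda_*$ for some $t_0$. Then Theorem \ref{tflow} applies after time $t_0$, uniformly in $i$. The total lengths are bounded, so the limiting balls stay in a bounded region by Lemma \ref{lconf}. We may assume that they converge. Weak lower semicontinuity of the norm gives a), and $\ell(t)\to\lambda_*$.

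In general $\ell(t)-\ell(t+1)\to0$. By \eqref{step}, for large $t$ and then large $i$, the flow $M^i$ has arbitrarily small length on $[t,t+1]$, and it contains there a set of arbitrarily small slope. Theorem \ref{tps} identifies the limit of $\ell$ and gives b).
\end{proof}

In particular, the conclusions apply to every generalized minimizing movement for the strong $L^1$ topology that starts from a bounded set. We close with three questions.
\begin{itemize}
\item Can case b) occur? Theorem \ref{tflow} excludes it for each fixed time step, but the competitor used there gives no information as $\tau\to0$.
\item Can the discrete flows always be chosen so that $\chi(t)$ is a characteristic function at every time?
\item Does a local form of \eqref{pl} hold near the minimizers of the higher eigenvalues?
\end{itemize}

\end{document}
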